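\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ee}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}

\title[Exact criteria for blowups of toric varieties]{Exact criteria for semiampleness and finite generation on blowups of toric varieties}
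\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez and Karu gave sufficient conditions for a nef divisor on a toric variety blown up at a general point not to be semiample. Their varieties are defined by bipyramids of width at most one. We determine exactly when this divisor is semiample, for every such bipyramid and in every dimension. For simplices, and in particular for their weighted projective spaces, this gives a necessary and sufficient condition for the Cox ring to be finitely generated. We also prove a semiampleness criterion for polytopes that are not bipyramids.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic zero.

Let $X_\Delta$ be the toric variety of a rational polytope $\Delta$, and let $X$ be its blowup at the identity $t_0$ of the torus. As in \cite{GK2}, we call $X$ a Mori Dream Space (MDS) if the ring
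\[ \Cox(X)=\bigoplus_{[D]\in\Cl(X)}H^0(X,\cO_X(D)) \]
of Hu and Keel \cite{HK} is finitely generated, whether or not $X$ is $\QQ$-factorial. Nef $\QQ$-Cartier divisors on a MDS are semiample \cite[\S 3.3.2]{ADHL}.

The first surfaces $X$ that are not MDS were found by Goto, Nishida and Watanabe \cite{GNW}. Gonz\'alez and Karu extended these examples to many triangles of width less than one \cite{GK1}, and then to $4$-gons and bipyramids \cite{GK2}. For triangles the exact answer is now known. Inagawa and Kurano \cite{IK} proved a conjecture of He \cite{He1} and Kurano--Nishida \cite{KN}: finite generation is equivalent to a condition on the numbers of lattice points in the columns of the triangle, called EMU after Ebina, Matsuura and Uchisawa. Kurano \cite{Kurano} added the case of width one. In dimension three and higher, the results of \cite{GK2}, He \cite{He2}, and Laface and Ugaglia \cite{LU} are sufficient conditions for $X$ not to be a MDS.

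This article gives exact answers in all dimensions. The theorems of \cite{GK2} assume that the slices of the polytope next to one vertex have sizes $1,2,\ldots,n$, where $n$ is the size of the slice next to the opposite vertex. We remove this assumption and prove the converse. Theorem~\ref{thm-bi} decides semiampleness for every bipyramid of width at most one. Theorem~\ref{thm-mds} decides finite generation when the bipyramid is a simplex, which extends the theorem of Inagawa and Kurano to all dimensions. For the other bipyramids we obtain only a necessary condition for finite generation. It is not sufficient (Remark~\ref{rem-not}), and we do not classify the MDS among them.

The proofs have two parts. First we show that semiampleness is governed by the tangent spaces at the origin of certain hypersurfaces through lattice points. This works for much more general polytopes (Theorem~\ref{thm-gen}). The passage from derivatives to hypersurfaces goes back to Castravet \cite{Castravet} and \cite{GK2}, and the idea of solving the problem first on a thickening of a curve is taken from \cite{IK}. We make that problem linear by taking logarithms, and dualize it by residues. In the second part we compute the tangent spaces for bipyramids. The terminal lemma of White, Morrison and Stevens reduces the computation to a few configurations.

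\section{Statement of the main results.}

For toric varieties we follow \cite{Fulton}. Let $r\geq1$. We write points of $\RR\times\RR^r$ as $(s,v)$ and monomials as $\chi^{(s,v)}=x^sy^v$. The lattice points of a set that have first coordinate $s$ form its \emph{slice} $s$.

\subsection{General polytopes.}

Let $\Delta\subset\RR^{r+1}$ be a rational polytope of full dimension such that
\begin{itemize}
\item the coordinate $s$ takes its minimum $x_L$ and its maximum $x_R$ on $\Delta$ at single vertices $P_L$ and $P_R$;
\item for $k=1,\ldots,r$, the polytope contains a segment of length $1$ parallel to the $v_k$-axis;
\item the width $w=x_R-x_L$ is at most $1$.
\end{itemize}
Let $H$ be the pullback to $X=\Bl_{t_0}X_\Delta$ of the ample $\QQ$-divisor given by $\Delta$, and let $E$ be the exceptional divisor. Put
\[ D=H-wE,\qquad u_\Delta=P_R-P_L. \]
Let $\sigma_L$ and $\sigma_R$ be the cones generated by $\Delta-P_L$ and $\Delta-P_R$.

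For integers $i,j\geq0$, a \emph{test polynomial of type $(i,j)$} is a polynomial $p(s,v)$ of degree at most $i+j$ that vanishes on the slices $-j,\ldots,i$ of $\sigma_L\cup\sigma_R$. Let $K\subset\QQ^{r+1}$ be the space of vectors $u$ such that the directional derivative $\partial_up(0)$ is zero for all test polynomials of all types.

\begin{theorem}\label{thm-gen}
The divisor $D$ is nef. If $D$ is semiample, then $u_\Delta\in K$. The converse holds if $w<1$, and also if $\Delta$ is a bipyramid as defined below.
\end{theorem}

\subsection{Bipyramids.}

Let $\Sigma$ be the standard simplex $\{v_k\geq0,\ \sum v_k\leq1\}$ in the hyperplane $s=0$. By a \emph{bipyramid} we mean the convex hull of $\Sigma$ and two rational points
\[ P_L=x_L(1,-\alpha_1,\ldots,-\alpha_r),\qquad P_R=x_R(1,\beta_1,\ldots,\beta_r),\qquad x_L<0<x_R, \]
such that the segment $P_LP_R$ meets $\Sigma$. For $r=1,2$ these are the polytopes of \cite{GK2}.

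We add a coordinate with index $0$, and write $|v|$ for the sum of all coordinates of a vector $v$. Vectors $(s,v)$ are extended by requiring $|v|=0$. We define $\alpha_0,\beta_0$ by $|\alpha|=-1/x_L$ and $|\beta|=1/x_R$. Inequalities and roundings of vectors are taken coordinatewise. The condition on the segment then reads $\alpha+\beta\geq0$, and
\[ \sigma_L=\{(s,v): v\geq-s\alpha\},\quad \sigma_R=\{(-s,v): v\geq-s\beta\},\quad u_\Delta=(w,\,x_L\alpha+x_R\beta). \]
For integers $s\geq0$ let
\[ A(s)=\sum_{k=0}^r\fl{s\alpha_k},\qquad B(s)=\sum_{k=0}^r\fl{s\beta_k}. \]
Slice $s$ of $\sigma_L$ is a simplex with $A(s)+1$ lattice points on each edge, and we call this number its \emph{size}. The slice is empty if $A(s)<0$. Slice $-s$ of $\sigma_R$ has size $B(s)+1$.

A \emph{gap} of degree $n$ is a pair of integers $i,j\geq0$ with
\[ i+j=n,\qquad A(i)<n,\qquad B(j)<n. \]
A gap of least degree is called a \emph{first gap}. Its degree is at most $mw$ whenever $m\Delta$ is integral (Remark~\ref{rem-bound}), so it is found by a finite search. For a first gap of degree $n\geq2$ we have $i,j\geq1$, and we put
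\[ \bar\alpha_k=\max_{1\leq s\leq i}\frac{\fl{s\alpha_k}}{s},\qquad \bar\beta_k=\max_{1\leq s\leq j}\frac{\fl{s\beta_k}}{s}. \]
The index $k\in\{0,\ldots,r\}$ is called \emph{convex}, \emph{flat} or \emph{concave} according as $\bar\alpha_k+\bar\beta_k$ is positive, zero or negative.

\begin{theorem}\label{thm-bi}
Let $\Delta$ be a bipyramid of any dimension with $w\leq1$. If there is no gap, then $D$ is semiample. Otherwise let $(i,j)$ be a first gap and $n=i+j$.
\begin{enumerate}
\item If $n=1$ or some index is concave, then $D$ is semiample if and only if $u_\Delta$ is proportional to
\[ u_0=(n,\ \fl{j\beta}-\fl{i\alpha})\in\ZZ\times\ZZ^{r+1}. \]
\item In all other cases, $D$ is semiample if and only if $x_L\alpha_k+x_R\beta_k=w\bar\beta_k$ for every flat index $k$.
\end{enumerate}
\end{theorem}

Hypothesis (2a) of \cite[Theorem 2.3]{GK2} says that $(1,n-1)$ is a first gap. The following threefolds do not satisfy it, even after a reflection.

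\begin{example}
Let $\alpha=(\frac43,-\frac35,\frac73)$ and $\beta=(\frac54,\frac58,\frac14)$, so that $w=623/782$. The values of $A$ at $s=1,2$ are $2,4$, and those of $B$ at $s=1,2,3$ are $1,3,4$. The first gap is $(2,3)$, and index $1$ is concave. The vector $u_0=(5,(1,3,-4))$ is not proportional to $u_\Delta$. Hence $D$ is not semiample and $X$ is not a MDS.
\end{example}

\begin{example}
Let $\alpha=(\frac54,-\frac12,\frac94)$ and $\beta=(\frac76,\beta_1,\frac16)$ with $\frac12\leq\beta_1<\frac35$. Now $A$ starts with $2,5,7$ and $B$ with $1,3,4,6,7$. The first gap is $(3,5)$. Index $1$ is flat and the others are convex. Thus $D$ is semiample exactly for $\beta_1=\frac12$.
\end{example}

\subsection{Cox rings.}

A bipyramid is a simplex if and only if $\alpha_k+\beta_k=0$ for all indices but one.

\begin{theorem}\label{thm-mds}
Let $\Delta$ be a bipyramid of any dimension with $w\leq1$.
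\begin{enumerate}
\item Suppose that $\Delta$ is a simplex. Let $g$ be the first coordinate of the primitive lattice vector in the direction of $u_\Delta$. Then $X$ is a MDS if and only if there is no gap of degree less than $g$.
\item Suppose that $\Delta$ is not a simplex and has a first gap of degree $n$. Then $X$ is not a MDS if $n=1$, or if some index is concave, or if some flat index $k$ has $\alpha_k+\beta_k>0$.
\end{enumerate}
\end{theorem}

For $r=1$, part (1) is the theorem of \cite{IK,Kurano}.

Now consider $\PP(a,b,c_1,\ldots,c_r)$ with a relation in the sense of \cite{GK2}. This consists of positive integers with
\[ ea+fb=g_1c_1=\cdots=g_rc_r=d, \]
where $\gcd(e,f),g_1,\ldots,g_r$ are pairwise coprime. We assume that $\gcd(a,b)=1$, which is automatic for well-formed weights. Put $g=g_1\cdots g_r$. Since $g$ divides $d$, there are integers $\theta,\theta_k$ with
\[ e\theta\equiv b,\quad f\theta\equiv-a\pmod g,\qquad \frac\theta g\equiv\sum_k\frac{\theta_k}{g_k}\pmod 1. \]
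We write $\{\cdot\}$ for the fractional part.

\begin{corollary}\label{cor-wps}
Suppose that $gd\leq ab$. Then $\Bl_{t_0}\PP(a,b,c_1,\ldots,c_r)$ fails to be a MDS if and only if there are integers $i,j\geq0$ with $i+j<g$ and
\[ \frac{ib}{eg}-\sum_k\Big\{\frac{i\theta_k}{g_k}\Big\}<i+j,\qquad \frac{ja}{fg}-\sum_k\Big\{\frac{-j\theta_k}{g_k}\Big\}<i+j. \]
\end{corollary}

Here $gd\leq ab$ is the width condition (1) of \cite[Theorem 2.11]{GK2}.

\begin{example}
For $\PP(13,17,10,15)$ we have $(e,f,g_1,g_2)=(1,1,3,2)$ and $\theta_1=\theta_2=1$. The values of $A$ start with $2,5$ and those of $B$ with $1,4$. There is no gap of degree less than $6$, so the blowup is a MDS. For $\PP(163,39,132,176)$ the relation is $(3,1,4,3)$ and $A(1)=-1$. The slice next to $P_L$ is empty, and the blowup is not a MDS.
\end{example}

\begin{remark}\label{rem-not}
Part (2) of Theorem~\ref{thm-mds} has no converse. Let $\beta=(\frac{19}4,-\frac34,0,\ldots,0)$. With $\alpha=(\frac34,\frac34,0,\ldots,0)$ we get a simplex with $g=4$ and a gap of degree $1$, so its blowup $X$ is not a MDS. With $\alpha=(\frac34,2,0,\ldots,0)$ we get a bipyramid without gaps, whose fan has one additional ray. Let $X'$ be its blowup. Up to codimension two, $X$ is the complement of a prime divisor in $X'$. Hence $\Cox(X)$ is a quotient of $\Cox(X')$, and $X'$ is not a MDS.
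\end{remark}

\section{Proof of Theorem~\ref{thm-gen}}

In this section $v$ has $r$ coordinates. Put $z_k=y_k-1$ and $\cO=\Bbbk[[z_1,\ldots,z_r]]$. A polynomial $q(v)$ defines a linear functional on $\cO$ with $\langle q,y^v\rangle=q(v)$, by declaring the polynomials $\binom vJ=\prod_k\binom{v_k}{J_k}$ dual to the monomials $z^J$. The polynomials of degree less than $N$ form the dual of $\cO/(z)^N$, and $\langle q,\log y^v\rangle=\partial_vq(0)$.

Let $L_s\subset\cO$ be the span of the $y^v$ with $(s,v)\in\sigma_L$, and $R_s$ the span of the $y^v$ with $(-s,v)\in\sigma_R$. Then $L_0=R_0=\Bbbk$, $L_sL_{s'}\subset L_{s+s'}$ and $R_sR_{s'}\subset R_{s+s'}$.

Let $\Phi$ be the space of series
\[ \varphi=\sum_{J\neq0}\frac{c_J(x)}{(1-x)^{|J|}}\,z^J,\qquad c_J\in\Bbbk[x],\quad \deg c_J\leq|J|. \]
It is closed under products, so $\exp:\Phi\to1+\Phi$ is bijective. Given $\varphi\in\Phi$ and a lattice vector $u=(M,v)$, we expand at $x=0$ and at $x=\infty$:
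\begin{align*}
M\log(1-x)+\varphi&=\sum_{s\geq0}\lambda_sx^s,\\
M\log(1-x^{-1})-\log y^v+\varphi&=\sum_{s\geq0}\rho_sx^{-s},
\end{align*}
with $\lambda_s,\rho_s\in\cO$. These are the logarithms of $f=(1-x)^M\exp\varphi$ and of $(-1)^M\chi^{-u}f$.

\begin{lemma}\label{lem-res}
Let $i,j\geq0$, $n=i+j$ and $\gamma_s=(-1)^{i-s}\binom n{i-s}$. Let $p(s,v)$ be a polynomial of degree at most $n$ in $s$, with $p(0)=0$. The number
\[ \Theta=\sum_{s=0}^i\gamma_s\langle p(s,\cdot),\lambda_s\rangle-\sum_{s=0}^j\gamma_{-s}\langle p(-s,\cdot),\rho_s\rangle \]
is independent of $\varphi\in\Phi$ if and only if $p$ has total degree at most $n$. In that case $\Theta=\gamma_0\,\partial_up(0)$.
\end{lemma}

\begin{proof}
Write $p=\sum_Jp_J(s)\binom vJ$. If $p_J\neq0$, then
\begin{equation}\label{eq-order}
\Gamma_J(x)=\sum_{s=-j}^i\gamma_sp_J(s)x^{-s}=p_J\Big(-x\frac d{dx}\Big)\big(x^{-i}(1-x)^n\big)
\end{equation}
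vanishes at $x=1$ to order exactly $n-\deg p_J$. A term $\varphi_J(x)z^J$ of $\varphi$ contributes to $\Theta$ the sum of the residues of $\Gamma_J\varphi_J\,dx/x$ at $0$ and $\infty$. This is minus the residue at $1$. It vanishes for all $\varphi_J$ if and only if $\Gamma_J$ vanishes to order $|J|$ at $1$, that is, $\deg p_J+|J|\leq n$.

For $\varphi=0$ we have
\[ \Theta=\gamma_0\,\partial_{(0,v)}p(0)-M\sum_{s\neq0}\gamma_s\frac{p(s,0)}s. \]
The polynomial $p(s,0)/s$ has degree less than $n$, so its $n$-th difference is zero. The last sum therefore equals $-\gamma_0\,\partial_{(1,0)}p(0)$.
\end{proof}

Suppose that $f\in\Bbbk[y^{\pm1}][x]$ has degree at most $M$ in $x$, satisfies $f(0,y)=1$, and vanishes to order $M$ at $t_0$. Then $f(x,1)=(1-x)^M$ and $f=(1-x)^M\exp\varphi$ with $\varphi\in\Phi$.

We call a lattice vector $u=(M,v)$ with $M>0$ \emph{realizable} if there is such an $f$ supported in $\sigma_L\cap(u+\sigma_R)$. The coefficient of $\chi^u$ in $f$ is then $(-1)^M$, and $\lambda_s\in L_s$, $\rho_s\in R_s$ for all $s$. So $\Theta=0$ for every test polynomial, and
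\begin{equation}\label{eq-real}
\text{every realizable vector lies in }K.
\end{equation}

Let $C\subset X$ be the strict transform of the closure of the subgroup $\{y=1\}$. It joins the torus fixed points $P_L$ and $P_R$. We have $H\cdot C=w$ and $E\cdot C=1$, so $D\cdot C=0$. For divisible $m$, suitable monomial multiples of the $z_k^m$ are sections of $m(H-E)$, and over the torus their common zeros lie on $C$. An irreducible curve other than $C$ is therefore disjoint from $E$ or has nonnegative degree on $H-E$. Hence $D=w(H-E)+(1-w)H$ is nef.

Let $m\Delta$ be integral, and put $M=mw$, $u=mu_\Delta=(M,v)$ and $\Delta_m=m(\Delta-P_L)$. Sections of $mD$ are Laurent polynomials supported in $\Delta_m$ that vanish to order $M$ at $t_0$. If $D$ is semiample, then for some $m$ there is a section with constant term $1$, and $u_\Delta\in K$ by \eqref{eq-real}.

Conversely, a section $f$ with constant term $1$ has $f(x,1)=(1-x)^M$, so it has no zero on $C$. The stable base locus of $D$ then lies in the toric boundary, where $D$ is ample. By the Zariski--Fujita theorem \cite[Remark 2.1.32]{Laz}, a line bundle that is ample on its base locus is semiample. It remains to construct such a section when $u_\Delta\in K$.

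\smallskip
\emph{A solution modulo $(z)^N$.} Fix $1\leq N\leq M$. We claim that some $\varphi\in\Phi$ has $\lambda_s\in L_s+(z)^N$ and $\rho_s\in R_s+(z)^N$ for all $s$. Choose $i,j$ such that $L_s$ for $s>i$ and $R_s$ for $s>j$ map onto $\cO/(z)^N$. The remaining conditions are finitely many inhomogeneous linear equations in $\varphi$. If they have no solution, then some linear combination of them is a nonzero constant on $\Phi$.

Such a combination has the form of $\Theta$, with one polynomial in $v$ for each of $\lambda_0,\ldots,\lambda_i,\rho_0,\ldots,\rho_j$, vanishing on the corresponding slice. Adding $z^J$ to $\varphi$ shows that the polynomials for $\lambda_0$ and $\rho_0$ are equal. By interpolation in $s$, all of them come from one polynomial $p(s,v)$ of degree at most $i+j$ in $s$. By Lemma~\ref{lem-res}, $p$ is a test polynomial with $\partial_up(0)\neq0$. This contradicts $u\in K$ and proves the claim.

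Exponentiating, we get $(1-x)^M\exp\varphi\equiv\sum_{s=0}^Mf_sx^s$ modulo $(z)^N$. Here $f_0=1$, and $f_s$ lies in the images of both $L_s$ and $y^vR_{M-s}$. For $|J|<N$, the coefficient of $z^J$ is divisible by $(1-x)^{M-|J|}$.

\smallskip
\emph{Lifting for a bipyramid.} Take $N=M$. Every slice of $\Delta_m$ is a full slice of $\sigma_L$ or of $u+\sigma_R$. So each $f_s$ lifts to a Laurent polynomial supported on slice $s$ of $\Delta_m$. These lifts give the required section.

\smallskip
\emph{Lifting for $w<1$.} Choose $\mu_0$ such that $\mu_0\Delta$ contains a translate of $\{0\}\times[0,1]^r$. Then for $\mu\geq0$, every translate of $\mu\Delta$ has at least $w\mu-C_0$ nonempty slices, where $C_0=w\mu_0+1$. Fix $N\geq C_0/(1-w)$ and let $m$ be large. Every slice of $\Delta_m$ is then a full slice of $\sigma_L$ or of $u+\sigma_R$, or else its monomials span $\cO/(z)^N$. So $\sum f_sx^s$ lifts to some $f$ supported in $\Delta_m$.

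We correct $f$ for $N\leq|J|<M$, in increasing order of $|J|$. By the assumption on segments, $\Delta_m$ contains the sum of the Newton polytope of $z^J$ and a translate of $(m-|J|)\Delta$. This translate has at least $M-w|J|-C_0\geq M-|J|$ nonempty slices. For each of its lattice points $(s,v')$ we may add to $f$ a multiple of $x^sy^{v'}z^J$, which equals $x^sz^J$ up to terms of higher order in $z$. Any $M-|J|$ distinct powers of $x$ span $\Bbbk[x]/(1-x)^{M-|J|}$. Hence we can make the coefficient of $z^J$ divisible by $(1-x)^{M-|J|}$. The constant term does not change, and in the end $f$ vanishes to order $M$ at $t_0$. \qed

\section{The first gap.}

From now on $\Delta$ is a bipyramid with $w\leq 1$. Put
\[ a(s)=\fl{s\alpha},\qquad b(s)=\fl{s\beta},\qquad e=a(1)+b(1). \]
The functions $a,b,A,B$ are superadditive, and $e_k\geq-1$ for all $k$. In this section $(i,j)$ is a first gap of degree $n\geq2$. In particular $A(1),B(1)\geq1$.

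\begin{lemma}\label{lem-gap}
The numbers $i,j$ are positive and coprime, and
\[ A(s)=\ce{sn/i}-1\quad(1\leq s\leq i),\qquad B(s)=\ce{sn/j}-1\quad(1\leq s\leq j). \]
\end{lemma}

\begin{proof}
Call $(s,s')\in\ZZ_{\geq0}^2$ \emph{left} if $A(s)\geq s+s'$, and \emph{right} if $B(s')\geq s+s'$. Each kind is closed under addition. The point $(1,0)$ is left and $(0,1)$ is right, while $(i,j)$ is neither. So $i,j\geq1$. All other lattice points of $[0,i]\times[0,j]$ are left or right. Thus if $(i,j)$ is the sum of two nonzero points, one of them is only left and the other is only right.

On $[0,i]$ the function $A(s)-s$ is nondecreasing with values in $[0,j-1]$. The preceding observation gives $A(i)=n-1$, and $A(s)+A(i-s)=n-1$ for $0<s<i$. For such $s$ the point $(s,A(s)-s+1)$ is right. Adding two of these points shows that $A(s+s')\leq A(s)+A(s')+1$ for $s+s'<i$.

Put $\omega(s)=A(s)-sn/i$ for $0<s<i$. Then $\omega(s)+\omega(i-s)=-1$, and $\omega(s+s')\geq\omega(s)+\omega(s')$ for $s+s'<i$. For $s+s'>i$ we have
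\[ \omega(s)\leq\omega(s+s'-i)+\omega(i-s')+1=\omega(s+s'-i)-\omega(s'). \]
So the residues with $\omega\geq0$ form, together with $0$, a subgroup of $\ZZ/i$. It cannot contain both $s$ and $i-s$, hence it is trivial. Therefore $-1<\omega<0$. This gives $\gcd(i,n)=1$ and the formula for $A$. The formula for $B$ follows by symmetry.
\end{proof}

\begin{remark}\label{rem-bound}
If $m\Delta$ is integral, then $(i_0,j_0)=(-mx_L,mx_R)$ is both left and right. So it lies outside $[0,i]\times[0,j]$, say $i_0>i$. If $j_0\leq j$, then $B(j)\geq B(j_0)+j-j_0\geq i_0+j>n$, which is false. Thus $n<i_0+j_0=mw$.
\end{remark}

Put $m_k=a_k(i)+1$ and $m'_k=b_k(j)+1$. Each of these two families has sum $n+r$. Call the index $k$ \emph{left linear} if $a_k(s)=sa_k(1)$ for $s\leq i$, and \emph{right linear} if $b_k(s)=sb_k(1)$ for $s\leq j$.

We use the terminal lemma \cite{MS}, \cite[Theorem 5.4]{Reid} in the following form. If $c_1,\ldots,c_{2l}$ are integers prime to $i$ and $\sum_k\{sc_k/i\}=l$ for $s=1,\ldots,i-1$, then the $c_k$ split into pairs whose sums are divisible by $i$.

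\begin{lemma}\label{lem-term}
Each $m_k$ is prime to $i$, and $a_k(s)=\ce{sm_k/i}-1$ for $1\leq s\leq i$. In particular, $k$ is left linear if and only if $m_k\equiv1\pmod i$. At most two indices are not left linear. If there are two, say $k$ and $l$, then $i$ divides $m_k+m_l$ and $n+1$. The same statements hold for $b,j,m'_k$.
\end{lemma}

\begin{proof}
Let $0<s<i$. Superadditivity and $A(s)+A(i-s)=A(i)$ give $a_k(s)+a_k(i-s)=m_k-1$. As $\alpha_k<m_k/i$, we get $sm_k/i-1<a_k(s)<sm_k/i$. This proves the first two statements.

If $i\leq2$, all indices are left linear. Let $i\geq3$. Summing over $k$ gives
\[ \sum_k\{sm_k/i\}=\{sn/i\}+r\{s/i\}. \]
So the terminal lemma applies to $m_0,\ldots,m_r,-n$ and $r$ copies of $-1$. If no copy of $-1$ is paired with $-n$, then $r$ of the $m_k$ are congruent to $1$. Otherwise $i$ divides $n+1$, there are $r-1$ numbers $m_k$ congruent to $1$, and the other two are paired.
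\end{proof}

The statements to be proved below involve only the lattice and the two cones. We may therefore permute the indices $0,\ldots,r$, exchange $\alpha$ and $\beta$, or apply a shear $(\alpha,\beta)\mapsto(\alpha+c,\beta-c)$ with $c$ integral and $|c|=0$. We assume from now on that $i\leq j$.

\begin{lemma}\label{lem-neg}
Let $i\geq2$ and $e_1=-1$. Shear so that $a_1(1)=-1$ and $b_1(1)=0$, and put $h=-m_1$. Then every index $k\neq1$ is right linear and has $e_k\geq0$. Moreover $m'_1=i$ and $0<h<i$, and the open interval $\cI=(h/i,\,i/j)$ contains $[-\alpha_1,\beta_1]$. Up to renumbering, one of the following holds.
\begin{enumerate}
\item[(I)] Every $k\neq1$ is left linear, and $i$ divides $j+h$.
\item[(II)] Every $k\neq0,1$ is left linear, $m_0\equiv h\pmod i$, $h\geq2$, and $j=di-1$ for an integer $d\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $i<j$, $0<h<i$, $0<m'_1<j$ and
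\[ 1/j<h/i<-\alpha_1\leq\beta_1<m'_1/j. \]
So index $1$ is not right linear. The same argument applies to any index with $e_k=-1$.

Suppose that two indices are not right linear. Then $j$ divides $n+1$, so $j=i+1$. Whenever $j=i+1$, we have $A(s)=2s$ for $s\leq i$, and all indices are left linear. Thus $h=i-1$, which forces $m'_1=j-1$. By Lemma~\ref{lem-term} the second index has $m'_k\equiv1\pmod j$, a contradiction. Hence all $k\neq1$ are right linear and have $e_k\geq0$. From $\sum m'_k=n+r$ we get $m'_1=i$.

If index $1$ is left linear, then $(i-1)/i<i/j$. This gives $j=i+1$, so all indices are left linear. If it is not, then by Lemma~\ref{lem-term} either all other indices are left linear or (II) holds. Finally, if all $k\neq1$ are left linear, then $m_1\equiv n\pmod i$, so $i$ divides $j+h$.
\end{proof}

In the situation of Lemma~\ref{lem-neg}, the number $-\bar\alpha_1$ is the successor of $h/i$ in the Farey sequence of order $i$, and $\bar\beta_1$ is the predecessor of $i/j$ in that of order $j$. So index $1$ is concave if and only if $\cI$ contains no fraction of denominator at most $i$.

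In case (II) we have $\bar\beta_1=1/d$, because $di-j=1$. Also $h/i\leq1/d$, and the inequality is strict since $h\geq2$ is prime to $i$. Thus $1/d$ is the fraction of least denominator in $\cI$, and index $1$ is not concave.

\begin{lemma}\label{lem-conc}
If index $1$ in Lemma~\ref{lem-neg} is concave, then $i^2-hj=1$.
\end{lemma}

\begin{proof}
We are in case (I), so $h=\kappa i-j$ for an integer $\kappa$. We prove the following by induction on $i$. If $j>i>0$ are coprime, $h=\kappa i-j$ and $i^2-hj>1$, then $(h/i,i/j)$ contains a fraction of denominator at most $i$.

Note that $h<i$. If $h<0$, take $0/1$. If $h=0$, then $i=1$, which is excluded. If $h>0$, put $h'=\kappa h-i$, so that $h^2-h'i=i^2-hj$. By induction there is $\eta/\xi\in(h'/h,h/i)$ with $0<\xi\leq h$. Then $\xi/(\kappa\xi-\eta)$ lies in $(h/i,i/j)$, and its denominator is less than $\xi i/h\leq i$.
\end{proof}

\section{Proof of Theorem~\ref{thm-bi}}

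By Theorem~\ref{thm-gen} we have to decide whether $u_\Delta\in K$. We bound $K$ from below by realizable vectors, and from above by test polynomials whose type is the first gap.

\subsection{Counting lattice points.}

The next two lemmas extend the argument behind the condition EMU \cite{KN,IK} to all dimensions.

\begin{lemma}\label{lem-count}
Take $M$ slices of lattice translates of $\sigma_L$ or $\sigma_R$, lying in distinct hyperplanes and having sizes at least $1,2,\ldots,M$.
\begin{enumerate}
\item If the sizes are exactly $1,\ldots,M$, then every function on the union of the slices extends to a polynomial of degree less than $M$.
\item If the hyperplanes are $s=1,\ldots,M$ in some order, then there is a Laurent polynomial with constant term $1$, otherwise supported on these slices, that vanishes to order $M$ at $t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial of degree less than $M$ that vanishes on a slice of size $M$ vanishes on its hyperplane. By division and induction, only the zero polynomial vanishes on all the slices. Counting dimensions gives (1). It also follows that, on polynomials of degree less than $M$, evaluation at $0$ is a linear combination of evaluations at points of the slices. This is (2).
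\end{proof}

\begin{lemma}\label{lem-nogap}
Let $u=(M,v)\in\sigma_L\cap-\sigma_R$ be a nonzero lattice vector. Suppose that each slice of $\sigma_L\cap(u+\sigma_R)$ is a full slice of one of the two cones, and that there is no gap of degree less than $M$. Then $u$ is realizable.
\end{lemma}

\begin{proof}
For $M=1$ take $1-\chi^u$. Otherwise $A$ and $B$ are strictly increasing. For $1\leq l<M$, let $s$ and $s'$ be maximal with $A(s)<l$ and $B(s')<l$. Then $s+s'<l$, since there is no gap of degree $l$. So at most $s+s'+1\leq l$ of the slices $1,\ldots,M$ have size at most $l$, and Lemma~\ref{lem-count} applies.
\end{proof}

Taking $u=mu_\Delta$ proves the theorem when there is no gap. Next let $n=1$, say with gap $(1,0)$. Slice $1$ of $\sigma_L$ is empty or equals $\{u_0\}$, and the linear forms vanishing on it are test polynomials. So $K\subset\QQ u_0$. If $u_0$ is proportional to $u_\Delta$, then $1-\chi^{u_0}$ realizes it. The rest of the theorem follows from the next result.

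\begin{proposition}\label{prop-K}
Let $n\geq2$. If some index is concave, then $K\subset\QQ u_0$, and $u_0$ is realizable if it is proportional to $u_\Delta$. If no index is concave, then
\[ K=\{(M,v):\ v_k=M\bar\beta_k\text{ for all flat }k\}. \]
\end{proposition}

\subsection{Three tools.}

Let $\ee_0,\ldots,\ee_r$ be the unit vectors, and let $T=\{k:e_k>0\}$. This set is not empty, since $|e|\geq2$.

\smallskip
\emph{Realizable vectors.} For $u=(M,v)$ and $0\leq l\leq M$ put
\[ \psi(l)=b(M-l)-a(l). \]
Slice $l$ of $\sigma_L$ is contained in slice $l$ of $u+\sigma_R$ if $v\leq\psi(l)$, and contains it if $v\geq\psi(l)$. The function $\psi_k$ is nonincreasing if $e_k\geq0$.

For $1\leq M<n$ put $s=\fl{Mi/n}$ and $s'=\fl{Mj/n}=M-1-s$. As $M$ grows, $(s,s')$ moves from $(0,0)$ to $(i-1,j-1)$ by unit steps. By Lemma~\ref{lem-gap}, the numbers $A(1),\ldots,A(s),B(0),\ldots,B(s')$ are $0,\ldots,M-1$ in some order, and $A(s+1),B(s'+1)\geq M$. Apply Lemma~\ref{lem-count} to the slices $1,\ldots,s$ of $\sigma_L$ and $s+1,\ldots,M$ of $u+\sigma_R$. It shows that $u$ is realizable if
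\begin{equation}\label{eq-nest}
\psi(l)\geq v\ \text{ for }l\leq s,\qquad \psi(l)\leq v\ \text{ for }l>s.
\end{equation}
Let
\[ \cB_M=\{v\in\ZZ^{r+1}:\ |v|=0,\ \psi(s+1)\leq v\leq\psi(s)\}. \]
Its points satisfy \eqref{eq-nest} in every coordinate with $e_k\geq0$. The sides of this box are
\[ \delta=\psi(s)-\psi(s+1)=a(s+1)-a(s)+b(s'+1)-b(s'), \]
and $e_k\leq\delta_k\leq e_k+2$. Suppose that $\delta\geq0$. Since $|\psi(s+1)|<0<|\psi(s)|$, the set $\cB_M$ is not empty, and
\begin{equation}\label{eq-diff}
\ee_k-\ee_l\in\cB_M-\cB_M\quad\text{whenever }\delta_k,\delta_l>0.
\end{equation}
Indeed, for $k\neq l$ there is an integral $v'$ between $\psi(s+1)$ and $\psi(s)-\ee_k-\ee_l$ with $|v'|=-1$, and we take $v'+\ee_k$ and $v'+\ee_l$. If $e_1=-1$, then $\delta_1\leq1$. Since $T\neq\emptyset$, every integer between $\psi_1(s+1)$ and $\psi_1(s)$ then occurs as $v_1$ on $\cB_M$.

\smallskip
\emph{Trivial indices.} Let $K_1\supset K$ be the space of $u$ with $\partial_up(0)=0$ for all test polynomials of type $(i,j)$. Call $k$ \emph{trivial} if $e_k=0$ and $k$ is both left and right linear. An index with $e_k\geq0$ is flat if it is trivial, and convex otherwise. For trivial $k$, the function $v_k-sb_k(1)$ takes values in $\{0,\ldots,n-1\}$ on the slices $-j,\ldots,i$. So $\binom{v_k-sb_k(1)}n$ is a test polynomial, and
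\[ K_1\subset W_0:=\{(M,v):\ v_k=Mb_k(1)\text{ for all trivial }k\}. \]
Note that $(M,v)\in W_0$ for $v\in\cB_M$.

\smallskip
\emph{Computing derivatives.} Call a lattice vector $u=(i,v)$ \emph{almost realizable} if it satisfies the definition of a realizable vector with $\sigma_L\cup\{u\}$ in place of $\sigma_L$. By the construction above, this holds if \eqref{eq-nest} is true for $M=i$ and all $l<i$.

\begin{lemma}\label{lem-almost}
For every $J\in\ZZ_{\geq0}^{r+1}$ with $|J|=n$, there is a linear form that vanishes on $K_1$ and takes the value
\[ \prod_k\binom{v_k+a_k(i)}{J_k} \]
at each almost realizable vector $(i,v)$.
\end{lemma}

\begin{proof}
Call this product $q(v)$. It vanishes on slice $i$ of $\sigma_L$, because $A(i)=n-1$. The slices $-j,\ldots,i-1$ of $\sigma_L\cup\sigma_R$ have sizes $1,\ldots,n$. By Lemma~\ref{lem-count}(1), there is a test polynomial $p=q(v)+(s-i)p'$ of type $(i,j)$. For an almost realizable $u$ we have $\rho_s\in R_s$ for all $s$, $\lambda_s\in L_s$ for $s<i$, and $\lambda_i\in(-1)^iy^v+L_i$. Lemma~\ref{lem-res} gives $\gamma_0\partial_up(0)=(-1)^iq(v)$.
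\end{proof}

\subsection{The case $e\geq0$.}

No index is concave, and we must show that $K=W_0$. All $(M,v)$ with $v\in\cB_M$ are realizable. We always have $\delta_l>0$ for $l\in T$. For each nontrivial $k$ we have $\delta_k>0$ for some $M$, because $s$ takes all values below $i$ and $s'$ takes all values below $j$. By \eqref{eq-diff}, $K$ contains $(0,\ee_k-\ee_l)$ for all nontrivial $k,l$. It also contains a vector with $M\neq0$. Hence $K=W_0$.

\smallskip
In the remaining cases we may assume that $e_1=-1$. If $i=1$, then $B(s)=s$ for $s\leq j$. So $\bar\alpha=a(1)$, $\bar\beta=b(1)$, and index $1$ is concave. If $i\geq2$, we use the notation of Lemma~\ref{lem-neg}. For $M=i$ we then have $s<i/2$, so $s+1<i$, and Lemma~\ref{lem-term} gives
\begin{equation}\label{eq-psi}
\psi_1(l)=h+\#\{\eta\in\ZZ:\ \eta/(i-l)\in\cI\}\qquad(0\leq l<i).
\end{equation}

\subsection{The concave case.}

Write $u_0=(n,v^0)$. Slice $i$ of $\sigma_L$ equals slice $i$ of $u_0+\sigma_R$. The slices $1,\ldots,i$ of $\sigma_L$ and $i+1,\ldots,n$ of $u_0+\sigma_R$ have sizes $1,\ldots,n$. Let $f$ be the polynomial given by Lemma~\ref{lem-count}(2). It has $\lambda_s\in L_s$ for $s\leq i$ and $\rho_s\in R_s$ for $s\leq j$. So $u_0\in K_1$ by Lemma~\ref{lem-res}. We show that $\dim K_1\leq1$.

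Let $i=1$. The vectors $(1,b(1)-\ee_k)$, $k=0,\ldots,r$, form a basis, and binomials show that they are almost realizable. Suppose that the combination with coefficients $c_k$ lies in $K_1$. Lemma~\ref{lem-almost} with $J=n\ee_1$ and with $J=(n-1)\ee_1+\ee_l$, $l\neq1$, gives
\[ |c|+nc_1=0,\qquad e_l\big(|c|+(n-1)c_1\big)-c_l=0. \]
Hence $c=-c_1e$, and $\dim K_1\leq1$.

Let $i\geq2$. We are in case (I), so $\dim W_0=|T|+1$. Take $M=i$. By \eqref{eq-psi}, $\psi_1(l)=h$ for $l<i$. So all $(i,v)$ with $v\in\cB_i$ are almost realizable, and by \eqref{eq-diff} there are at least $|T|$ of them. For each one, $J=v+a(i)+\ee_1$ satisfies $J\geq0$, $J_1=0$ and $|J|=n$. The corresponding form of Lemma~\ref{lem-almost} is $1$ on this vector and $0$ on the others. These vectors are therefore independent in $W_0/K_1$, and $\dim K_1\leq1$.

Now suppose that $u_0$ is proportional to $u_\Delta$, and take $M=n$. Then $u_0\in\sigma_L\cap-\sigma_R$, so $\psi(0)\geq v^0=\psi(i)\geq\psi(n)$. The polynomial $f$ realizes $u_0$ if $\psi(l)\geq v^0$ for $l\leq i$ and $\psi(l)\leq v^0$ for $l\geq i$.

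If $i=1$, this holds because $\psi_k(l)=nb_k(1)-\fl{l(\alpha_k+b_k(1))}$ is monotone on $1\leq l\leq n$. If $i\geq2$, only coordinate $1$ needs checking. We have $v^0_1=i+h$, so $\mu=(i+h)/n$ lies in $[-\alpha_1,\beta_1]$. By Lemma~\ref{lem-conc}, $\mu$ is the only fraction in $\cI$ of denominator at most $n$. Hence $a_1(l)=\fl{-l\mu}$ and $b_1(l)=\fl{l\mu}$ for $l\leq n$, and $\psi_1$ is constant. This finishes the concave case.

\subsection{Realizable vectors in the remaining cases.}

Let $i\geq2$ and $e_1=-1$, with index $1$ flat or convex. Let $c/d$ be the unique fraction of least denominator in $\cI$. Then $2\leq d\leq i$ and
\[ -\alpha_1\leq-\bar\alpha_1\leq c/d\leq\bar\beta_1\leq\beta_1. \]
In case (II), $c=1$ and $d$ has the same meaning as before. Let $W_1\subset W_0$ be the hyperplane $dv_1=cM$. We first show that $W_1\subset K$.

For $l\leq d$ we have $a_1(l)=\fl{-lc/d}$ and $b_1(l)=\fl{lc/d}$. So for $M=d$ the function $\psi_1$ is the constant $c$, and all points of $\cB_d$ give realizable vectors in $W_1$. By \eqref{eq-diff}, $(0,\ee_k-\ee_l)\in K$ for $k,l\in T$. In case (I) these vectors together span $W_1$.

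In case (II) we also need $(0,\ee_0-\ee_l)$ for $l\in T$. Put $s_0=\fl{i/h}$ and $M=(d+1)s_0$. Then $d\leq s_0<i$, and from $n=(d+1)i-1$ we get $M<n$ and $s=s_0$. We have
\[ a_1(l)=-1\quad(1\leq l\leq s_0),\qquad a_1(l)\geq-1+\fl{(s_0-l)/d}\quad(l>s_0), \]
with equality at $l=s_0+1$. Also $b_1(l)\geq\fl{l/d}$, with equality for $l\leq j$. It follows that $\psi_1(l)\geq s_0+1$ for $l\leq s_0$ and $\psi_1(l)\leq s_0+1$ for $l>s_0$, with equality at $s_0$ and $s_0+1$. So all points of $\cB_M$ give realizable vectors. As $m_0\equiv h\pmod i$, we have $a_0(s_0+1)-a_0(s_0)=a_0(1)+1$. Thus $\delta_0>0$, and \eqref{eq-diff} gives $W_1\subset K$.

\smallskip
Suppose that index $1$ is convex. We show that $K=W_0$ by finding a realizable vector with $dv_1\neq cM$. Put
\[ U(l)=-d\,a_1(l)-cl,\qquad V(l)=-d\,b_1(l)+cl, \]
so that $d\,\psi_1(l)-cM=U(l)-V(M-l)$. Both functions are subadditive, are at most $d-1$, and vanish at $0$ and $d$. By convexity, $U(l)<0$ for some $l\leq i$ or $V(l)<0$ for some $l\leq j$. Let $M_1<n$ be the first value of $M$ for which $U(s+1)<0$ or $V(s'+1)<0$.

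Assume that $U(s+1)<0$, and put $l_1=s+1$. Then $l_1$ is the least denominator of a fraction in $[-\alpha_1,c/d)$. So $l_1>d$, and $-a_1(l_1)/l_1$ is a Farey neighbor of $c/d$. This means that $U(l_1)=-1$. If $U(l)=d-1$, then $l\equiv l_1\pmod d$, and subadditivity forces $l\leq l_1-d$.

Choose $M$ with $M_1-d<M\leq M_1$ and $cM\equiv1\pmod d$. For this $M$ we have $s\geq l_1-d$, while $U\geq0$ on $[0,s]$ and $V\geq0$ on $[0,s']$. Put $v_1=(cM-1)/d$. The number
\[ d(\psi_1(l)-v_1)=U(l)-V(M-l)+1 \]
is greater than $-d$ for $l\leq s$, and less than $d$ for $l>s$. So \eqref{eq-nest} holds in coordinate $1$, and a point of $\cB_M$ with this $v_1$ gives the required vector. If instead $V(s'+1)<0$, the same argument applies with $U$ and $V$ exchanged, $cM\equiv-1\pmod d$ and $v_1=(cM+1)/d$.

\subsection{The flat case.}

Finally let index $1$ be flat. Since $W_1\subset K\subset K_1\subset W_0$, it suffices to show that $K_1\neq W_0$. Now $c/d=-\bar\alpha_1=\bar\beta_1$ is the only fraction in $\cI$ of denominator at most $i$, and
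\[ ci-hd=1,\qquad di-cj=1. \]

In case (I), reducing these equations modulo $i$ shows that $i$ divides $h(c+d)$. So $c+d=i$ and $d>i/2$. Take $M=i$. By \eqref{eq-psi}, $\psi_1(l)=h$ for $l<i$, except that $\psi_1(c)=h+1$. We have $c\leq s$, because $cn<ci+di=i^2$. So a point $v\in\cB_i$ with $v_1=h$ gives an almost realizable vector in $W_0$. It has $v_1+a_1(i)=-1$, and Lemma~\ref{lem-almost} with $J=n\ee_1$ shows that it is not in $K_1$.

In case (II) we have $i=hd+1$, and we construct a test polynomial directly. Put $q=d+1$ and $N=i+h=qh+1$, so that $n=dN=qi-1$. The polynomial
\[ F(\xi,\eta)=\frac{(\xi-\eta)^q-\xi(1-\eta)^q}{\xi-1} \]
vanishes to order $d$ at $(1,1)$, and its Newton polygon has vertices $(0,q)$, $(1,0)$, $(d,0)$. (Curves of this kind are studied in \cite{GAGK}.) Write $F^N=\sum_{l=0}^nG_l(\eta)\xi^l$. The exponents in $G_l$ lie between $\max(0,q(N-l))$ and $q(n-l)/d$.

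Let square brackets denote a coefficient. Define $p(s,Y)$, of degree at most $n$ in $s$, by
\[ \gamma_s\,p(s,Y)=[t^n]\ (1+t)^Y\,G_{i-s}(1+t),\qquad -j\leq s\leq i. \]
The sum \eqref{eq-order} formed from the coefficient of $\binom YJ$ in $p$ is $x^{-i}[t^{n-J}]F(x,1+t)^N$. It vanishes to order $J$ at $x=1$. So $p$ has total degree at most $n$.

Substitute $Y=-s-v_1$. We claim that for every point of the slices $-j,\ldots,i$, all exponents of $\eta^YG_{i-s}(\eta)$ lie in $[0,qj/d]$. Since $qj/d<n$, it will follow that $p$ is a test polynomial. For $s\leq0$ we have $0\leq Y\leq B(-s)\leq-qs/d$, and the claim holds. For $s>0$ we have
\[ -A(s)\leq Y+s+\ce{s/d}\leq0. \]
So the exponents are at most $q(j+s)/d-qs/d=qj/d$. They are at least
\[ q(h+s)-A(s)-s-\ce{s/d}. \]
For $s<i$ this is positive, as $A(s)=qs-1$ and $s+\ce{s/d}\leq qh$. For $s=i$ it is zero, as $A(i)=qi-2$ and $i+\ce{i/d}=qh+2$. This proves the claim.

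We now compute $\gamma_0\,\partial p/\partial Y(0,0)=[\xi^it^n]\,F(\xi,1+t)^N\log(1+t)$. Under the substitution $t=(1-\xi)\tau$, the polynomial $F$ becomes $(\xi-1)^d((1+\tau)^q-\xi\tau^q)$. Up to sign, the derivative is therefore
\[ [\xi^i\tau^n]\ \big((1+\tau)^q-\xi\tau^q\big)^N\Big(\log(1+\tau)-\sum_{l\geq1}\frac{(\xi\tau)^l}{l(1+\tau)^l}\Big). \]
The term $\log(1+\tau)$ contributes nothing, because $qi>n$. The other terms give
\[ -\sum_{l=1}^i(-1)^{i-l}\binom N{i-l}S(l),\qquad S(l)=\frac1l\binom{dl+N-1}N=\frac d{N!}\prod_{\nu=1}^{N-1}(dl+\nu). \]
The polynomial $S$ has degree $N-1$, so the same sum taken over $-h\leq l\leq i$ is zero. Moreover $S$ vanishes at $-1,\ldots,-h$, since $dh<N$. Hence the expression equals $(-1)^i\binom NiS(0)$, which is not zero. So for $k\in T$ the vector $(0,\ee_1-\ee_k)\in W_0$ is not in $K_1$. This completes the proofs of Proposition~\ref{prop-K} and Theorem~\ref{thm-bi}. \qed

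\section{Proofs for Cox rings.}

Every proper face of $\Delta$ other than the vertices $P_L,P_R$ contains some, but not all, vertices of $\Sigma$. It follows that for divisible $m$, the forms of degree $m$ in $z_1,\ldots,z_r$ give a subsystem of $|m(H-E)|$ whose base locus is exactly $C$. It defines a rational map with image of dimension $r-1$.

\begin{proof}[Proof of Theorem~\ref{thm-mds}(1)]
We first show that $D$ is semiample if and only if there is no gap of degree less than $g$. Let $u=(g,v)$ be the primitive vector in the direction of $u_\Delta$. For the $r$ indices with $\alpha_k+\beta_k=0$ we have $v_k=-g\alpha_k$, and $g$ is the least common denominator of these $\alpha_k$. With $M=g$, the functions $\psi_k$ for these indices are constant and equal to $v_k$. So corresponding slices of $\sigma_L$ and $u+\sigma_R$ are nested. If there is no gap of degree less than $g$, then $u$ is realizable by Lemma~\ref{lem-nogap}, and $D$ is semiample.

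Suppose that $D$ is semiample and that a first gap has degree $n<g$. Then $u_0$ is not proportional to $u$. By Theorem~\ref{thm-bi}, $n\geq2$ and no index is concave. Since $\bar\alpha\leq\alpha$ and $\bar\beta\leq\beta$, each of the $r$ indices has $\alpha_k=\bar\alpha_k$, a fraction of denominator at most $i$. If it is not an integer, then $e_k=-1$. For $i=1$ such an index would be concave, and for $i\geq2$ there is at most one by Lemma~\ref{lem-neg}. So $g\leq i<n$, a contradiction.

It remains to show that $X$ is a MDS if $D$ is semiample. For surfaces this is Cutkosky's criterion \cite{Cutkosky}. The space $\Cl(X)_\QQ$ is spanned by $H$ and $E$, and we may pass to a subgroup of finite index. The sections with classes in the cone spanned by $E,H$ form a finitely generated algebra, since they come from $X_\Delta$. The same holds for the cone spanned by the semiample classes $H,D$ \cite[Lemma 2.8]{HK}. If $w=1$, then $D^{r+1}=0$, so $D$ is not big and these two cones cover the effective cone.

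Let $w<1$, so that $D$ is big. Let $X'\to X$ be the normalized blowup of the base ideal of the subsystem above. On $X'$ we have $m(H-E)=G+E'$, where $G$ is base point free with image of dimension $r-1$, and $E'$ is effective and lies over $C$. Let $X'\to X^+$ be the Stein factorization of the product of the morphisms given by $G$ and by a multiple of $D$. It is birational. As $D\cdot C=0$, the image of $E'$ has dimension at most $r-1$, so $E'$ is exceptional. Hence
\[ H^0(X,\,\mu D+\nu m(H-E))=H^0(X',\,\mu D+\nu G) \]
for $\nu\geq0$ and divisible $\mu$. For $\mu<0$ this is zero, because $G$ is not big. For $\mu\geq0$ these spaces form a finitely generated algebra, because $D$ and $G$ are semiample. The three cones cover the effective cone, so $\Cox(X)$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mds}(2)]
Suppose that $X$ is a MDS. Then $D$ is semiample and $u_\Delta\in K$. At least two indices have $\alpha_k+\beta_k>0$. Let $k,l$ be any two of them and put $u=(0,\ee_k-\ee_l)$. It suffices to show that $u\in K$. Indeed, then $K\not\subset\QQ u_0$, so $n\geq2$, and by Proposition~\ref{prop-K} no index is concave and $k$ is not flat.

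The vector $u$ is parallel to all facets of $\Delta$ that contain both $P_L$ and $P_R$. So there is an invariant Weil divisor on $X_\Delta$ whose local sections at $P_L$ and $P_R$ are given by $\sigma_L$ and $u+\sigma_R$. Its pullback $L$ to $X$ is Cartier near $C$, and $L\cdot C=0$.

Consider the morphism given by a large multiple of $D=w(H-E)+(1-w)H$. By the remark at the start of this section, its fiber through $P_L$ is the set $C$. For rational $\mu>0$, the divisor $L+\mu H$ is ample on $C$, and hence relatively ample near this fiber. So for large $\nu$, a multiple of $L+\mu H+\nu D$ has a section that does not vanish at $P_L$.

The combinations of $L,H,D$ with this property form a rational polyhedral cone. Indeed, the section ring of suitable multiples of $L,H,D$ is finitely generated, and the cone is spanned by the degrees of the generators that do not vanish at $P_L$. Its projection along $D$ is therefore closed. Letting $\mu\to0$, we find that $L+\nu D$ lies in the cone for some rational $\nu$, and we may take $\nu>0$. The corresponding section realizes a multiple of $u+\nu u_\Delta$. Thus $u\in K$ by \eqref{eq-real}.
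\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-wps}]
Here $a,b,d,e,f$ have the same meaning as in the corollary. For an exponent vector $(\xi,\eta,\zeta_1,\ldots,\zeta_r)$ of degree zero, put $s=g(f\xi-e\eta)/d$ and $Z=\sum\zeta_k/g_k$. Then
\[ \xi=bs/g-eZ,\qquad \eta=-as/g-fZ. \]
Let the $\zeta_k$ be integers. Since $\gcd(a,b)=\gcd(e,f,g)=1$, the numbers $\xi,\eta$ are integers if and only if $s\in\ZZ$ and $Z\equiv s\theta/g\pmod1$. The last condition says that $\zeta_k\equiv s\theta_k\pmod{g_k}$ for all $k$. So $s$ and $v_k=(\zeta_k-s\theta_k)/g_k$ are coordinates on the lattice.

In these coordinates, the simplex $\xi\geq-e$, $\eta\geq-f$, $\zeta_k\geq0$ is the bipyramid with
\[ \alpha_k=-\beta_k=\frac{\theta_k}{g_k}\quad(k\geq1),\qquad |\alpha|=\frac b{eg},\qquad |\beta|=\frac a{fg}. \]
Its width is $gd/(ab)$. The number $\theta$ is prime to $g$, so the least common denominator of $\alpha_1,\ldots,\alpha_r$ is $g$. The integer parts of the two left hand sides in the corollary are $A(i)$ and $B(j)$. The statement now follows from Theorem~\ref{thm-mds}(1).
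\end{proof}

\end{document}
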